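\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand\C{\mathbb C}
\newcommand\Kc{\mathcal K}
\newcommand\Tc{\mathcal T}
\newcommand\Cc{\mathcal C}
\newcommand\Mod{\mathrm{Mod}}
\newcommand\md{\mathrm{mod}}
\newcommand\Ext{\mathrm{Ext}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title[Stein families of open Riemann surfaces]{Closings and monodromy of Stein families\\ of open Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Stein families of open Riemann surfaces of finite topological type. The fibres may have holes, so there is no holomorphic classifying map. We show that the set of closings of a fibre, a compact subset of Teichm\"uller space, nevertheless depends analytically on the parameter. This extends the subharmonicity theorem of Hamano, Shiba and Yamaguchi from genus one to every genus. We also prove a geometric Shafarevich finiteness theorem for such families, and we determine exactly which pseudo-Anosov classes occur as their monodromy over a given annulus.
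\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}\label{sec:intro}

In this paper, we show that several rigidity theorems for holomorphic families of punctured compact Riemann surfaces persist when the punctures are allowed to be holes, provided that the total space is Stein.

A holomorphic family of punctured surfaces is the same thing as a holomorphic map to moduli space, and the hyperbolicity of that space restricts the monodromy. Over a closed or punctured base curve there are only finitely many families that are not locally trivial. This is the geometric Shafarevich conjecture, proved by Parshin \cite{Pa}, Arakelov \cite{Ar}, and Imayoshi and Shiga \cite{IS}. When the \emph{base} has holes, one counts irreducible monodromies instead. J\"oricke \cite{Jo1,Jo2} obtained results of this kind and interpreted them as limitations on Gromov's Oka principle.

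When the \emph{fibres} have holes, the classifying map is lost. The natural hypothesis is then pseudoconvexity, as in the theory initiated by Nishino \cite{Ni} and Yamaguchi \cite{Ya}. In that theory, particular conformal invariants of the fibres are shown to vary subharmonically; see \cite{BY,Ki,MY,Ha}. Hamano, Shiba and Yamaguchi \cite{HSY} proved this for an invariant which concerns moduli directly. The tori containing a given open surface of genus one form a disc in the upper half-plane \cite{Sh}, and the hyperbolic diameter of this disc is subharmonic in Stein families. Their proof uses explicit differentials which describe the disc. Later work of Hamano treats individual periods in higher genus. To our knowledge, it has remained open whether the whole set of closings varies in this way in higher genus, and whether the finiteness theorem holds for fibres with holes. We answer both questions affirmatively for fibres of finite topological type.

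We now give precise statements. Let $\Sigma$ be an oriented surface of genus $g$ with $n\ge1$ points removed. In this section we assume $3g-3+n\ge 1$. A \emph{marked surface} is a Riemann surface $S$ with a homotopy class of orientation preserving homeomorphisms $\Sigma\to S$. Each end of $S$ may be a puncture or a hole. The marked surfaces with punctures only form the Teichm\"uller space $\Tc=\Tc_{g,n}$, on which the mapping class group $\Mod(\Sigma)$ acts.

\begin{definition}\label{def:family}
A \emph{Stein family} with fibre $\Sigma$ is a holomorphic submersion $\pi:X\to B$ onto a connected complex manifold which is a topological fibre bundle with fibre $\Sigma$, such that every point of $B$ has a neighbourhood with Stein preimage. We write $X_t=\pi^{-1}(t)$. The family is \emph{marked} if its fibres carry markings depending continuously on $t$.
\end{definition}

Every Stein family has a monodromy $\theta:\pi_1(B)\to\Mod(\Sigma)$, defined up to conjugation, and it becomes marked on the universal covering of $B$. Nothing is assumed about the boundaries of the fibres. The fibres need not even be quasiconformally equivalent, as is shown by
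\[
X=\{(t,z)\in\C^2:\ |t|<1,\ |t|<2|z|,\ z\ne1,2\}.
\]

A \emph{conformal inclusion} $S\to S'$ of marked surfaces is an injective holomorphic map homotopic to the change of marking. The set of \emph{closings} of $S$ is
\[
\Kc(S)=\{Y\in\Tc:\ \text{there is a conformal inclusion } S\to Y\}.
\]
It is nonempty and compact. Sets of this kind were studied by Oikawa \cite{Oi}, and more recently by Kahn, Pilgrim and Thurston \cite{KPT} and by Masumoto and Shiba \cite{MS}. Our first result says that $t\mapsto\Kc(X_t)$ obeys the maximum principle of analytic multifunctions (compare \cite{Sl}). We count the constant $-\infty$ as plurisubharmonic.

\begin{theorem}\label{th:closings}
Let $X\to B$ be a marked Stein family with fibre $\Sigma$. For every $k\ge1$ and every plurisubharmonic function $\psi$ on $\Tc^k$, the function
\[
t\longmapsto\max\{\psi(Y_1,\dots,Y_k):\ Y_1,\dots,Y_k\in\Kc(X_t)\}
\]
is plurisubharmonic on $B$.
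\end{theorem}

For $g\ge1$, define the \emph{hyperbolic span} $\sigma(S)$ as the diameter of the set of period matrices of the closings of $S$ in the Carath\'eodory distance of the Siegel upper half-space. We normalise distances so that $d(0,x)=\operatorname{artanh}|x|$ in the unit disc. For $g=1$ this is the span used in \cite{HSY}, up to a constant factor.

\begin{corollary}\label{cor:span}
For a marked Stein family of any genus $g\ge1$, the functions $\log\sinh\sigma(X_t)$ and $\sigma(X_t)$ are plurisubharmonic on $B$. For every $g\ge 0$, the same holds for the Carath\'eodory diameter of $\Kc(X_t)$ in $\Tc$.
\end{corollary}

A simple closed curve in $\Sigma$ is \emph{essential} if it bounds neither a disc nor a once-punctured disc. A homomorphism to $\Mod(\Sigma)$ is \emph{irreducible} if its image preserves no nonempty system of disjoint essential curves up to isotopy. The next result is the Shafarevich theorem for open fibres.

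\begin{theorem}\label{th:finite}
Let $B$ be a connected complex manifold with finitely generated fundamental group. Up to conjugation, only finitely many irreducible homomorphisms $\pi_1(B)\to\Mod(\Sigma)$ are monodromies of Stein families over $B$.
\end{theorem}

Over an annulus we obtain a sharp statement. The modulus of $\{1<|t|<R\}$ is $\frac1{2\pi}\log R$. Let $h(\phi)$ denote the entropy of $\phi\in\Mod(\Sigma)$, which is the logarithm of the dilatation if $\phi$ is pseudo-Anosov.

\begin{theorem}\label{th:annulus}
Let $A$ be an annulus of finite modulus $m$. If $\phi\in\Mod(\Sigma)$ is the monodromy of a Stein family over $A$, then
\begin{equation}\label{eq:entropy}
m\,h(\phi)\le\pi/2 .
\end{equation}
Conversely, every pseudo-Anosov class satisfying \eqref{eq:entropy} is such a monodromy. In particular, the monodromy of a Stein family over a punctured disc has entropy zero.
\end{theorem}

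The constant is the one found by J\"oricke \cite{Jo1} for holomorphic braids, so allowing holes produces no new pseudo-Anosov monodromies over an annulus.

\begin{remark}
The Stein condition cannot be dropped. Remove from $A\times\C$ finitely many points which move smoothly over $A$ and form a given braid. The result is a holomorphic submersion and a topological bundle, and its monodromy is that braid, however large $m$ is.
\end{remark}

The common source of these results is Theorem \ref{th:transfer}, which transfers subharmonicity from holomorphic quasiconformal deformations to Stein families. A smoothly bounded strongly pseudoconvex family fits locally inside such a deformation. The difficulty is that the fibres of an exhaustion change topology, a problem already met in \cite{Ya,Ha}. We show that this affects the conformal structure only beyond second order, because the negative sectors at a saddle of a strictly subharmonic function have angle less than $\pi/2$.

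Section \ref{sec:closings} introduces the invariants to which the method applies. Section \ref{sec:channel} contains the quasiconformal estimate needed at saddles. In Section \ref{sec:variation} we prove Theorem \ref{th:transfer} and deduce Theorem \ref{th:closings} and Corollary \ref{cor:span}. Theorems \ref{th:annulus} and \ref{th:finite} are proved in Sections \ref{sec:annulus} and \ref{sec:finite}.

\section{Closings and admissible conformal invariants}\label{sec:closings}

In Sections \ref{sec:closings}--\ref{sec:variation} we also allow $\Sigma$ to be an annulus, except where $\Tc$ is involved. For standard facts on Teichm\"uller spaces and on curves in surfaces we refer to \cite{IT,FM}.

A \emph{core} of a marked surface $S$ is a compact connected subsurface whose inclusion is a homotopy equivalence. A domain $S'\subset S$ is \emph{full} if its inclusion is a homotopy equivalence; it then inherits a marking. Suppose that a domain $S'$ contains a core of $S$, and that $S'$ contains every disc in $S$ bounded by a Jordan curve in $S'$. Then $S'$ is full.

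We call $S$ \emph{bordered} if it is the interior of a compact Riemann surface with boundary. For a Beltrami differential $\mu$ on $S$ with $\|\mu\|_\infty<1$, we denote by $S^\mu$ the surface $S$ with the conformal structure defined by $\mu$. Quasiconformal maps are assumed to respect markings.

\begin{definition}\label{def:admissible}
A conformal invariant $\Phi$ of marked surfaces, with values in $[-\infty,\infty)$ and finite on bordered surfaces, is \emph{admissible} if the following hold.
\begin{enumerate}[\rm (A1)]
\item If $S'\subset S$ is full, then $\Phi(S)\le\Phi(S')$.
\item If full domains $S_j$ increase to $S$, then $\Phi(S_j)\to\Phi(S)$.
\item Given a full domain $S_0$ in a bordered surface $S_1$, there is $C>0$ such that
\[
\Phi(S')\le\Phi(S)+C(K-1)
\]
whenever $S_0\subset S\subset S_1$, $S$ is full, and there is a $K$-quasiconformal homeomorphism $S\to S'$ with $K\le2$.
\item Let $S$ be bordered, and let $\mu_t$ depend holomorphically on $t\in\C$ near $0$, with $\mu_0=0$. Then there is a subharmonic function $u$ near $0$ with $u(0)=\Phi(S)$ and $u(t)\le\Phi(S^{\mu_t})$.
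\end{enumerate}
\end{definition}

The following lemma is classical in substance; compare \cite{Oi,KPT,MS}.

\begin{lemma}\label{lem:closings}
\begin{enumerate}[\rm (a)]
\item The set $\Kc(S)$ is nonempty and compact. If full domains $S_j$ increase to $S$, then $\Kc(S_j)$ decreases to $\Kc(S)$.
\item Given $Y\in\Kc(S)$, there is a holomorphic map $\mu\mapsto Y^\mu\in\Tc$ such that $Y^0=Y$, $Y^\mu\in\Kc(S^\mu)$, and the Teichm\"uller distance from $Y$ to $Y^\mu$ is at most $\frac12\log\frac{1+\|\mu\|_\infty}{1-\|\mu\|_\infty}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Schwarz lemma, the hyperbolic length of a closed curve on $Y\in\Kc(S)$ is at most its length on $S$. Applying this to a finite filling system of curves shows that $\Kc(S)$ is relatively compact.

Let $Y_j\in\Kc(S_j)$ converge to $Y$. Choose uniformising representations $\varrho_j\to\varrho$ of $\pi_1(\Sigma)$ in the automorphism group of the unit disc. The conformal inclusions lift to injective $\varrho_j$-equivariant holomorphic maps $\widetilde S_j\to\{|z|<1\}$ on domains exhausting $\widetilde S$. A subsequence converges to a $\varrho$-equivariant map of $\widetilde S$ to the closed disc. This map is not constant, since $\varrho$ has no global fixed point. It is therefore injective by Hurwitz's theorem, and it descends to a conformal inclusion $S\to Y$.

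Taking $S_j=S$ shows that $\Kc(S)$ is closed, and taking $Y_j=Y$ gives $\Kc(S)=\bigcap_j\Kc(S_j)$. A bordered surface has a closing, obtained by attaching punctured discs. Hence every $S$ has one, and (a) follows.

For (b), push $\mu$ forward by a conformal inclusion $\iota:S\to Y$ and extend it by zero to $Y$. Let $Y^\mu$ be the resulting point of $\Tc$. It depends holomorphically on $\mu$ by Ahlfors--Bers theory, and $\iota:S^\mu\to Y^\mu$ is conformal.
\end{proof}

\begin{lemma}\label{lem:examples}
The following invariants are admissible.
\begin{enumerate}[\rm (a)]
\item $\Phi(S)=\max_{\Kc(S)^k}\psi$, where $\psi$ is smooth and plurisubharmonic on $\Tc^k$.
\item $\Phi(S)=-\md(S)$, minus the modulus, when $\Sigma$ is an annulus.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Conditions (A1) and (A2) follow from Lemma \ref{lem:closings} (a). In the situation of (A3), Lemma \ref{lem:closings} (b) shows that every point of $\Kc(S')$ is within distance $\frac12\log K$ of $\Kc(S)\subset\Kc(S_0)$. Since $\psi$ is Lipschitz on bounded sets, (A3) holds. For (A4), choose a maximising $k$-tuple $(Y_1,\dots,Y_k)$ and put $u(t)=\psi(Y_1^{\mu_t},\dots,Y_k^{\mu_t})$.

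(b) Conditions (A1) and (A2) are standard. Condition (A3) follows from $\md(S')\ge\md(S)/K$ and $\md(S)\le\md(S_1)<\infty$. For (A4), write $S=\{0<\Im z<m\}/\mathbb Z$ and regard it as a subset of the torus $\C/(\mathbb Z+\mathrm{i}m\mathbb Z)$. Then $\mu_t$ turns this torus into $\C/(\mathbb Z+\tau(t)\mathbb Z)$, where $\tau$ is holomorphic and $\tau(0)=\mathrm im$. The annulus $S^{\mu_t}$ is embedded in the homotopy class of the period $1$. The length--area inequality gives $\md(S^{\mu_t})\le\Im\tau(t)$, so we may take $u=-\Im\tau$.
\end{proof}

\section{Quasiconformal maps across a narrow channel}\label{sec:channel}

Let $H$ be a simply connected domain in an open Riemann surface. A \emph{channel of length $L$} in $H$ is a piecewise smooth quadrilateral $Q\subset H$, conformally equivalent to the rectangle $(0,L)\times(0,\pi)$, with the following properties.
\begin{itemize}
\item The left side, called the \emph{mouth}, and the two horizontal sides are free boundary arcs of $H$.
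\item The right side is a crosscut of $H$, and the horizontal sides continue as free boundary arcs a little beyond it.
\end{itemize}
The next lemma says that what lies beyond a long channel is almost invisible from its mouth. The exponent $2L$, rather than $L$, is essential later.

\begin{lemma}\label{lem:channel}
There are absolute constants $L_0$ and $C$ with the following property. If $H$ and $H'$ have a common channel $Q$ of length $L\ge L_0$, then there is a quasiconformal homeomorphism $H\to H'$ with dilatation at most $1+Ce^{-2L}$ which is the identity near the mouth of $Q$.
\end{lemma}

\begin{proof}
Let $\Delta^+$ be the upper half of the unit disc. Choose a conformal map $f:H\to\Delta^+$ which takes the mouth to the semicircle, such that $0$ lies on the part of the boundary beyond $Q$. The set $f(Q)$, its mirror image in the real axis, and the images of the horizontal sides form an annulus $W$. It has modulus $L/2\pi$ and separates $0$ from the unit circle, which is its outer boundary. By Gr\"otzsch's inequality \cite{Ah}, $W$ contains $\{\epsilon<|w|<1\}$ with $\epsilon=4e^{-L}$.

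Choose $f':H'\to\Delta^+$ in the same way, and let $\varphi=f'\circ f^{-1}$ on $f(Q)$. By reflection in the real axis and in the unit circle, $\varphi$ extends holomorphically and without zeros to $\{\epsilon<|w|<1/\epsilon\}$. It preserves the unit circle, the upper and lower half-planes, and both real half-axes. Hence $\log(\varphi(w)/w)$ has a branch which is real on the real axis, is imaginary on the unit circle, and has imaginary part bounded by $\pi$. Thus
\[
\log\frac{\varphi(w)}w=\sum_{j\ge1}a_j(w^j-w^{-j}),\qquad a_j\in\mathbb R .
\]
The Fourier coefficients of the imaginary part on $|w|=s$ are $a_j(s^j+s^{-j})$. Letting $s\to\epsilon$ gives $|a_j|\le2\pi\epsilon^j$. On $\{1/4\le|w|\le4\}$ we therefore have
\[
\varphi(w)=w+a_1(w^2-1)+O(\epsilon^2).
\]
The M\"obius map $M(w)=(w+a_1)/(1+a_1w)$ preserves $\Delta^+$ and the semicircle, and $M\circ\varphi(w)=w+O(\epsilon^2)$ on the same set.

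Fix a smooth real function $\chi$ with $\chi(s)=0$ for $s\le1/2$ and $\chi(s)=1$ for $s\ge3/4$, and put
\[
F(w)=w+\chi(|w|)\bigl(M\circ\varphi(w)-w\bigr),\qquad |w|\le1 .
\]
This map is $O(\epsilon^2)$-close to the identity in the $C^1$ norm, preserves the unit circle, and commutes with conjugation. For small $\epsilon$ it is a diffeomorphism of $\Delta^+$ with dilatation $1+O(\epsilon^2)$. The map $(M\circ f')^{-1}\circ F\circ f$ has the required properties.
\end{proof}

\section{Plurisubharmonic variation in Stein families}\label{sec:variation}

The main technical result of the paper is the following.

\begin{theorem}\label{th:transfer}
If $\Phi$ is admissible and $X\to B$ is a marked Stein family, then $t\mapsto\Phi(X_t)$ is plurisubharmonic on $B$.
\end{theorem}

We first work in a product. Let $U\subset\C$ be a disc centred at $0$, let $S$ be a bordered marked surface, and let $N\subset S$ be a core. By a \emph{defining function} we mean a smooth strictly plurisubharmonic function $r$ on $U\times S$ such that $r<0$ on $U\times N$ and $\{r\le0\}\subset U\times S'$ for some compact set $S'\subset S$. Write $r^t=r(t,\cdot)$, and let $\Omega_t$ be the component of $\{r^t<0\}$ containing $N$. It is full by the maximum principle. Put
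\[
v(t)=\Phi(\Omega_t).
\]
This function is bounded by (A1). It is also upper semicontinuous. Indeed, a relatively compact full subdomain of $\Omega_{t_1}$ containing $N$ lies in $\Omega_t$ for all $t$ near $t_1$, so (A1) and (A2) apply.

\begin{lemma}\label{lem:regular}
If $0$ is a regular value of $r^t$ for every $t\in U$, then $v$ is subharmonic.
\end{lemma}

\begin{proof}
It suffices to find, at each point of $U$, a local subharmonic minorant of $v$ which agrees with $v$ at that point. We take the point to be $0$.

Choose a holomorphic immersion $z:S\to\C$ (see \cite{GN}) and use it as a local coordinate everywhere. Along $\partial\Omega_0$ set
\[
a=-\frac{r_t}{r_z},\qquad b=-\frac{r_{tt}+2r_{tz}a+r_{zz}a^2}{2r_z},
\]
where the derivatives are taken at $t=0$. Extend $a$ and $b$ to smooth compactly supported functions on $S$. As in \cite[Sect.~4]{F1}, a small perturbation of $z$ lifts through $z$. Thus, for small $t$ there is a diffeomorphism $h_t$ of $S$, close to the identity, with
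\[
z\circ h_t=z+ta+t^2b .
\]
Its Beltrami coefficient $\mu_t=(ta_{\bar z}+t^2b_{\bar z})/(1+ta_z+t^2b_z)$ is holomorphic in $t$.

The choice of $a$ and $b$ removes the terms in $t,\bar t,t^2,\bar t^2$ from the Taylor expansion of $r(t,h_t(p))$. Uniformly for $p\in\partial\Omega_0$ we get
\[
r(t,h_t(p))=\mathcal L_r\bigl((0,p);(1,a(p))\bigr)\,|t|^2+O(|t|^3),
\]
where $\mathcal L_r>0$ is the Levi form. Hence $h_t(\partial\Omega_0)$ does not meet $\Omega_t$ for small $t$. Since $\Omega_t$ is connected and meets $h_t(\Omega_0)$, we have $\Omega_t\subset h_t(\Omega_0)\cong\Omega_0^{\mu_t}$. By (A1) and (A4),
\[
v(t)\ge\Phi(\Omega_0^{\mu_t})\ge u(t),
\]
where $u$ is subharmonic and $u(0)=v(0)$.
\end{proof}

\begin{lemma}\label{lem:morse}
If all critical points of $r^0$ on the level $r^0=0$ are nondegenerate, then
\begin{equation}\label{eq:privalov}
\liminf_{s\to0}\ \frac1{s^2}\Bigl(\frac1{2\pi}\int_0^{2\pi}v(se^{\mathrm i\xi})\,d\xi-v(0)\Bigr)\ge0 .
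\end{equation}
\end{lemma}

\begin{proof}
There are finitely many such critical points. Around each one choose a holomorphic coordinate $z=x+\mathrm iy$ in which
\[
r^0=\alpha x^2-\beta y^2+O(|z|^3),\qquad \alpha>0,\quad\beta\ne0 .
\]
Strict subharmonicity gives $\beta<\alpha$. If $\beta>0$, the quadratic part is negative on two sectors of angle $2\arctan\sqrt{\beta/\alpha}<\pi/2$. Fix $\omega<\pi/2$ larger than all these angles. Fix also a small $\delta_0>0$ such that the closed coordinate discs $\{|z|\le\delta_0\}$ are disjoint from each other and from $N$.

\smallskip
\emph{Step 1: a regular family.}
Let $\chi:\C\to[0,1]$ be smooth, equal to $1$ on $\{|z|\le1/2\}$, and compactly supported in the unit disc. For $0<\delta<\delta_0$, define $\tilde r$ by adding $\kappa\delta^2\chi(z/\delta)$ to $r$ in each coordinate disc. The second derivatives of this term are $O(\kappa)$. So if $\kappa>0$ is small, independently of $\delta$, then $\tilde r$ is a defining function after shrinking $U$. Denote its domains by $\widetilde\Omega_t$. We have $\widetilde\Omega_t\subset\Omega_t$.

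We claim that, for a small constant $c>0$ and all small $\delta$, zero is a regular value of $\tilde r^t$ whenever $|t|<2c\delta^2$. Outside the coordinate discs this follows from compactness. Inside them, $|\nabla r^0|\ge c_1|z|$ for some $c_1>0$, and $r^t-r^0=O(|t|)$ in the $C^1$ norm. The gradient of the added term is $O(\kappa\delta)$ and vanishes for $|z|\le\delta/2$. If $\kappa$ is small, every critical point of $\tilde r^t$ in the disc therefore satisfies $|z|=O(|t|)$. The critical value is $\kappa\delta^2+O(|t|)$, which is positive if $c$ is small. This proves the claim.

By (A1) and Lemma \ref{lem:regular}, with $s=c\delta^2$,
\begin{equation}\label{eq:mean}
v(0)\le\Phi(\widetilde\Omega_0)\le\frac1{2\pi}\int_0^{2\pi}\Phi(\widetilde\Omega_{se^{\mathrm i\xi}})\,d\xi .
\end{equation}

\emph{Step 2: comparison of $\Omega_t$ and $\widetilde\Omega_t$.}
Let $|t|=c\delta^2$. On each annulus $\{\delta\le|z|\le\delta_0\}$ we have $\tilde r^t=r^t$. As a function of $\arg z$, the quotient $r^t/|z|^2$ differs there from $(\alpha x^2-\beta y^2)/|z|^2$ by $O(\delta_0+c)$ in the $C^1$ norm. We take $\delta_0$ and $c$ small.

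If $\beta<0$, the set $\{r^t<0\}$ misses the annulus. If $\beta>0$, it meets each circle $|z|=\mathrm{const}$ of the annulus in two arcs of angle less than $\omega$, with smoothly moving endpoints. These arcs sweep out two quadrilaterals. We call the arcs on $|z|=\delta_0$ \emph{mouths}. By the length--area inequality, each quadrilateral is conformal to $(0,L)\times(0,\pi)$, with the mouth as its left side, where
\begin{equation}\label{eq:L}
L\ge\frac\pi\omega\log\frac{\delta_0}\delta .
\end{equation}

Remove the closed coordinate discs from $\{r^t<0\}$, and let $G$ be the remaining component which contains $N$. Suppose that a Jordan curve in $G$ bounds a disc in $S$. Then $r^t<0$ on this disc, so it cannot contain a coordinate disc, and hence it lies in $G$. Thus $G$ is full in $S$, and also in $\Omega_t$ and in $\widetilde\Omega_t$.

Cut $\Omega_t$ along all the mouths that it contains. By van Kampen's theorem, $\pi_1(\Omega_t)$ is the free product of the fundamental groups of the pieces and of the dual graph. The piece $G$ carries the whole group. So the dual graph is a tree, and all other pieces are simply connected. Consequently, each mouth $I$ adjacent to $G$ cuts off from $\Omega_t$ a simply connected domain $H_I$, and $\Omega_t$ is the disjoint union of $G$ and the sets $I\cup H_I$.

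The same argument applies to $\widetilde\Omega_t$, with the same $G$ and the same mouths adjacent to $G$, and it gives domains $\widetilde H_I$. The quadrilateral at $I$ is a common channel of $H_I$ and $\widetilde H_I$. Use Lemma \ref{lem:channel} on each $H_I$ and the identity on $G$. In view of \eqref{eq:L}, this gives a quasiconformal homeomorphism $\Omega_t\to\widetilde\Omega_t$ with dilatation $1+O(\delta^{2\pi/\omega})$. By (A3),
\[
\Phi(\widetilde\Omega_t)\le v(t)+O(\delta^{2\pi/\omega}),\qquad|t|=c\delta^2 .
\]
Since $2\pi/\omega>4$, the error is $o(s^2)$. Together with \eqref{eq:mean}, this proves \eqref{eq:privalov}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:transfer}]
The statement is local, so we may assume that $B$ is a ball, that $X$ is Stein, and that there is a topological trivialisation $\Theta:B\times\Sigma\to X$.

The coordinate vector fields on $B$ lift to holomorphic vector fields on $X$ by Cartan's Theorem B. Given $t_1\in B$ and a full domain $S\Subset X_{t_1}$, composing their flows gives a fibre preserving open holomorphic embedding
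\begin{equation}\label{eq:chart}
U\times S\hookrightarrow X
\end{equation}
over a neighbourhood $U$ of $t_1$, equal to the inclusion over $t_1$. By continuity, each slice is a conformal inclusion $S\to X_t$. Hence $\Phi(X_t)\le\Phi(S)$ for $t\in U$, and (A2) shows that $\Phi(X_t)$ is upper semicontinuous.

It remains to prove the submean inequality on complex lines. We may thus assume that $B$ is a disc. Fix a disc $\Delta\Subset B$ with centre $t_0$.

Let $\rho$ be a smooth strictly plurisubharmonic exhaustion function on $X$. Let $Z\subset X$ be the set of degenerate critical points of the restrictions of $\rho$ to the fibres. The fibrewise Hessian has positive trace, so it has rank one at such points. This is a smooth condition of codimension three on $2$-jets. By Thom's transversality theorem we may perturb $\rho$ so that $Z$ is a closed submanifold of real dimension one.

Choose a core $N_\Sigma\subset\Sigma$, and a number $R$ larger than the maximum of $\rho$ on $\Theta(\overline\Delta\times N_\Sigma)$ which is a regular value of both $\rho|_Z$ and $\rho|_{X_{t_0}}$. By Sard's theorem, almost every large $R$ will do. The set $E=\pi(Z\cap\{\rho=R\})$ is then finite and does not contain $t_0$. For $t\in\Delta$, let $D_{R,t}$ be the component of $X_t\cap\{\rho<R\}$ which contains $\Theta(\{t\}\times N_\Sigma)$, and put $v_R(t)=\Phi(D_{R,t})$.

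Given $t_1\in\Delta$, choose a bordered full domain $S\Subset X_{t_1}$ containing $X_{t_1}\cap\{\rho\le R\}$. In the chart \eqref{eq:chart}, with $U$ small, $\rho-R$ is a defining function whose domains are the $D_{R,t}$. Hence $v_R$ is locally bounded and upper semicontinuous on $\Delta$. By Lemma \ref{lem:morse}, it satisfies \eqref{eq:privalov} at every point of $\Delta\setminus E$.

By the Blaschke--Privalov criterion, $v_R$ is subharmonic on $\Delta\setminus E$. Indeed, for $\eta>0$ the function $v_R+\eta|t|^2$, minus any harmonic function, can have no local maximum there. Since $v_R$ is locally bounded, its restriction to $\Delta\setminus E$ extends subharmonically across $E$. As $t_0\notin E$, the value $v_R(t_0)$ is at most the mean of $v_R$ over any circle in $\Delta$ centred at $t_0$.

Finally, let $R\to\infty$. The domains $D_{R,t}$ increase to $X_t$, so $v_R(t)$ decreases to $\Phi(X_t)$ by (A1) and (A2). The submean inequality at $t_0$ follows by monotone convergence.
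\end{proof}

\begin{proof}[Proof of Theorem \ref{th:closings}]
For smooth $\psi$, combine Lemma \ref{lem:examples} (a) with Theorem \ref{th:transfer}. Since $\Tc^k$ is Stein, every plurisubharmonic function on it is a decreasing limit of smooth ones \cite{FN}. Their maxima over a compact set decrease to the maximum of the limit, so the general case follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:span}]
In the unit disc,
\[
\log\sinh d(x,y)=\log|x-y|-\tfrac12\log(1-|x|^2)-\tfrac12\log(1-|y|^2),
\]
which is plurisubharmonic in $(x,y)$. The Carath\'eodory distance $c$ of a complex manifold is continuous and is a supremum of pullbacks of $d$. Hence $\log\sinh c$ is plurisubharmonic in the two variables jointly. Apply Theorem \ref{th:closings} with $k=2$ and $\psi(Y_1,Y_2)=\log\sinh c(PY_1,PY_2)$, where $P$ is the period map or the identity of $\Tc$. The remaining assertion follows because $x\mapsto\operatorname{arsinh}(e^x)$ is convex and increasing.
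\end{proof}

We shall also need hyperbolic lengths. The next statement is not claimed as new: it is the case of annuli of the variation theory of harmonic moduli due to Yamaguchi \cite{Ya} and Browder and Yamaguchi \cite{BY}. We derive it in the generality required here.

\begin{proposition}\label{prop:length}
Let $X\to B$ be a marked Stein family with $3g-3+n\ge1$, and let $\gamma$ be an essential curve. If $\ell_t(\gamma)$ is the length of its geodesic in the complete hyperbolic metric of $X_t$, then $1/\ell_t(\gamma)$ is plurisuperharmonic on $B$.
\end{proposition}

\begin{proof}
Over a small ball in $B$, pass to the covering of $X$ corresponding to the cyclic group generated by $\gamma$. Coverings of Stein manifolds are Stein \cite{St}, so this is a Stein family of annuli. Their moduli are $\pi/\ell_t(\gamma)$. Now apply Lemma \ref{lem:examples} (b) and Theorem \ref{th:transfer}.
\end{proof}

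\section{Monodromy over an annulus}\label{sec:annulus}

From now on $3g-3+n\ge1$. We use a theorem of Miyachi \cite{Mi}: for every nonzero measured foliation $F$, the reciprocal $Y\mapsto1/\Ext_Y(F)$ of its extremal length is plurisuperharmonic on $\Tc$.

\begin{proof}[Proof of Theorem \ref{th:annulus}]
We may assume that $\lambda=e^{h(\phi)}>1$. There is a measured foliation $F\ne0$ with $\phi F=\lambda F$. Indeed, by the Nielsen--Thurston classification, $\phi$ cyclically permutes some $p$ subsurfaces, and the return map on one of them is pseudo-Anosov with dilatation $\lambda^p$. If $F_0$ is its expanding foliation, take $F=\sum_{j=0}^{p-1}\lambda^{-j}\phi^jF_0$.

Write $A=\{\zeta=x+\mathrm iy:0<y<m\}/\mathbb Z$ and pull the family back to the strip. By Theorem \ref{th:closings},
\[
u(\zeta)=\min_{Y\in\Kc(X_\zeta)}\frac1{\Ext_Y(F)}
\]
is a positive superharmonic function. We have $\Kc(X_{\zeta+1})=\phi^{\pm1}\Kc(X_\zeta)$, and extremal length is homogeneous of degree two. Hence
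\[
u(\zeta+1)=e^au(\zeta),\qquad|a|=2h(\phi).
\]
After convolution with a small kernel, which narrows the strip arbitrarily little, we may assume that $u$ is smooth. The function $e^{-ax}u$ has period one in $x$. Integrating $e^{-ax}\Delta u\le0$ over a period gives
\[
f''+a^2f\le0,\qquad\text{where}\quad f(y)=\int_0^1e^{-ax}u(x+\mathrm iy)\,dx>0 .
\]
By Sturm's comparison theorem, such a function cannot exist on an interval longer than $\pi/|a|$. This proves \eqref{eq:entropy}. A punctured disc contains concentric annuli of every modulus, which gives the last assertion of the theorem.

Conversely, let $\phi$ be pseudo-Anosov. The Teichm\"uller disc through its axis is a holomorphic map from the upper half-plane to $\Tc$ which conjugates $\tau\mapsto\lambda^2\tau$ to $\phi$. The quotient of the half-plane by this dilation is an annulus of modulus $\pi/(2\log\lambda)$. The universal family of punctured surfaces induces a family over this annulus with monodromy $\phi$. The universal family is Stein \cite[Theorem 1.1]{F2}, so the induced family is a Stein family. Restricting it to concentric subannuli gives all smaller moduli.
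\end{proof}

\section{Finiteness of irreducible monodromies}\label{sec:finite}

The classical proofs \cite{IS,Mc} use the Schwarz lemma for the classifying map to bound lengths on one fibre. Here lengths admit no absolute bound, and Proposition \ref{prop:length} does not give a pointwise Harnack inequality. We therefore average lengths over a ball in the base and use only their ratios.

Fix a finite symmetric generating set $\mathcal G$ of $\pi_1(B)$, and a small coordinate ball $D$ in the universal covering $\widetilde B$. Given a Stein family over $B$ with monodromy $\theta$, pull it back to $\widetilde B$. For essential curves $\gamma$ put
\[
\Lambda(\gamma)=\int_D\ell_t(\gamma)\,d\nu(t),\qquad s=\inf_\gamma\Lambda(\gamma),
\]
where $\nu$ is normalised Lebesgue measure on $D$. The integral is finite, since $1/\ell_t(\gamma)$ is positive and lower semicontinuous.

\begin{lemma}\label{lem:harnack}
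We have $s>0$. Moreover, there is a constant $C\ge1$, depending only on $B$, $D$ and $\mathcal G$, such that $\Lambda(\theta(w)\gamma)\le C\Lambda(\gamma)$ for all $w\in\mathcal G$ and all essential $\gamma$.
\end{lemma}

\begin{proof}
Let $u>0$ be plurisuperharmonic on $\widetilde B$. If $V$ is a coordinate ball whose threefold enlargement lies in the chart, the mean value inequality bounds $\inf_Vu$ from below by a fixed multiple of the mean of $u$ over $V$. If $V'$ is another such ball meeting $V$, the mean over $V'$ is at least a fixed multiple of $\inf_Vu$. Following finite chains of balls, we find $C$ independent of $u$ such that
\[
\int_Du\,d\nu\le C\,u(t)\qquad\text{for all } t\in D\cup\bigcup_{w\in\mathcal G}wD .
\]
Apply this to $u=1/\ell_t(\gamma)$. By the Cauchy--Schwarz inequality, $\int_Du\,d\nu\ge1/\Lambda(\gamma)$. Hence $\ell_t(\gamma)\le C\Lambda(\gamma)$ for all these $t$.

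The lengths of essential geodesics on a single fibre are bounded away from zero, so $s>0$. The second claim follows by integrating the identity $\ell_t(\theta(w)\gamma)=\ell_{w^{-1}t}(\gamma)$ over $D$.
\end{proof}

We write $i(\alpha,\beta)$ for the geometric intersection number.

\begin{lemma}\label{lem:surgery}
If $\Lambda(\alpha),\Lambda(\beta)\le Ms$ and $k>4M$ is an integer, then $i(\alpha,\beta)\le2k^2$.
\end{lemma}

\begin{proof}
Suppose that $i(\alpha,\beta)>2k^2$. Represent the two curves by geodesics on $X_t$. Their union is a graph whose isotopy class does not depend on $t$. Its vertices correspond to the orbits of linked pairs of lifts, and their order along each curve is topologically determined. So the edges are identified for all $t$.

The length of an edge is a continuous function of the marked hyperbolic structure. That structure depends measurably on $t$, because it is determined by the lengths of closed curves, and these are upper semicontinuous in $t$ by Theorem \ref{th:transfer} applied to annular coverings. Give each edge the weight equal to its mean length over $D$. The total weights of $\alpha$ and $\beta$ are $\Lambda(\alpha)$ and $\Lambda(\beta)$. Every closed edge path homotopic to an essential curve has weight at least $s$.

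Divide each of $\alpha$ and $\beta$ into $k$ half-open arcs of equal weight. Some arc of $\alpha$ and some arc of $\beta$ have three vertices in common. Hence there are edge arcs $a\subset\alpha$ and $b\subset\beta$ with at least three common points, such that the connected graph $\Gamma=a\cup b$ has weight at most $2Ms/k<s/2$. It follows that:
\begin{itemize}
\item[$(*)$] no closed path in $\Gamma$ using each edge at most twice is homotopic to an essential curve.
\end{itemize}
In particular, each boundary curve of a regular neighbourhood of $\Gamma$ bounds a disc with at most one puncture. There are two cases.

\emph{Case 1: one of these discs, $P$, contains $\Gamma$.} We may assume that $\partial P$ is transverse to $\alpha$ and $\beta$. Since these curves are essential, $a$ and $b$ extend along them to crosscuts $a'$ and $b'$ of $P$. The arc $a'$ cuts off an unpunctured disc $P'$ from $P$. At most two components of $b'\cap P'$ reach $\partial P$, and $b'$ crosses $a'$ at least three times. So some component has both endpoints on $a'$. Then an arc of $\alpha$ and an arc of $\beta$ bound a disc, which is impossible for geodesics.

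\emph{Case 2: all faces of $\Gamma$ are discs with at most one puncture.} If $g\ge1$, then $\Gamma$ carries the first homology of the closed surface. It therefore contains a nonseparating embedded cycle, contrary to $(*)$.

If $g=0$, then $n\ge4$. Take a shortest path in the dual graph joining two distinct punctured faces. Gluing the faces on this path along the edges that it crosses gives a disc with exactly two punctures. Its boundary path uses each edge at most twice and is homotopic to an essential curve. This again contradicts $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:finite}]
The remaining argument follows the pattern of \cite{IS,Mc}. Assume that $\theta$ is irreducible, and choose an essential curve $\gamma$ with $\Lambda(\gamma)\le2s$. Let $\Cc_j$ be the family of curves $\theta(w)\gamma$, indexed by the words $w$ in $\mathcal G$ of length at most $j$. Let $\Sigma_j$ be the essential subsurface filled by $\Cc_j$, defined up to isotopy.

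The length of a strictly increasing chain of such subsurfaces is bounded in terms of $\Sigma$. Hence $\Sigma_j=\Sigma_{j+1}$ for some $j\le j_0$, where $j_0$ depends only on $\Sigma$. For this $j$ we have $\theta(w)\Sigma_j\subset\Sigma_j$ for all $w\in\mathcal G$. Since $\mathcal G$ is symmetric, $\Sigma_j$ is invariant under the monodromy, and so is its boundary. Irreducibility gives $\Sigma_j=\Sigma$. Thus $\Cc_{j_0}$ fills $\Sigma$.

By Lemma \ref{lem:harnack}, every curve of $\Cc_{j_0+1}$ has $\Lambda\le2C^{j_0+1}s$. By Lemma \ref{lem:surgery}, the pairwise intersection numbers of these curves are bounded independently of the Stein family. There are only finitely many $\Mod(\Sigma)$-orbits of tuples of curves of a given size with bounded intersection numbers. After conjugating $\theta$, the indexed family $\Cc_{j_0+1}$ therefore belongs to a fixed finite list.

For $w\in\mathcal G$, this indexed family prescribes the image under $\theta(w)$ of each curve in $\Cc_{j_0}$. A filling system of curves has finite stabiliser in $\Mod(\Sigma)$. So there are only finitely many possibilities for each $\theta(w)$, and hence for $\theta$.
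\end{proof}

We close with two questions which our method does not answer.

\begin{problem}
\begin{enumerate}[\rm (a)]
\item Is every irreducible monodromy of a Stein family over an open Riemann surface also the monodromy of a holomorphic family of punctured surfaces over the same base? The proof of Theorem \ref{th:annulus} shows this for pseudo-Anosov classes over annuli.
\item Does an analogue of Theorem \ref{th:closings} hold for fibres of finite genus with infinitely many ends? In that case a saddle of the exhaustion can split a boundary curve, so the channel need not cut off a disc.
\end{enumerate}
\end{problem}

\end{document}
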